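\documentclass[a4paper,12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ramsey numbers for sparse $k$-graphs]
{On multicolor Ramsey numbers\\ for sparse hypergraphs of large uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, for large $k$, the $r$-color Ramsey number of a linear $k$-uniform hypergraph with $n$ vertices and $m$ edges, each meeting a bounded number of others, is $n+O(rm)$. The implied constant is independent of $k$, $r$ and $m$. Up to this constant, the bound extends the Alon--Frankl--Lov\'asz theorem on matchings, and it gives the value $(k-1)m+\Theta(rm)$ for all loose paths and cycles of length $m\ge3$. We also prove that, if $k$ is at least a large multiple of $\log r$, then the Ramsey number is $O(rn)$, again with a constant independent of $k$, for every hypergraph of bounded degree in which a fixed fraction of the vertices of each edge have degree one.
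\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} $H$ is a family of $k$-element subsets, called edges, of a finite set $V(H)$ of vertices. We write $|H|$ for the number of edges, $v(H)$ for the number of vertices, and $\tau(H)$ for the least size of a set which meets every edge. The complete $k$-graph on $n$ vertices is denoted by $K^{(k)}_n$. A vertex is \emph{private} if it lies in exactly one edge, and it is a \emph{joint} if it lies in two or more. The loose path $P^{(k)}_m$ and the loose cycle $C^{(k)}_m$ arise from the graph path and the graph cycle with $m$ edges by adding $k-2$ private vertices to each edge. All logarithms are natural.

For a $k$-graph $H$, always assumed to have no isolated vertices, the Ramsey number $R(H;r)$ is the least $n$ for which every $r$-coloring of the edges of $K_n^{(k)}$ contains a monochromatic copy of $H$. One color can be spent on a clique with $v(H)-1$ vertices, and each of the others on the edges meeting a set of $\tau(H)-1$ further vertices. Hence
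\begin{equation}\label{low}
R(H;r)\ge v(H)+(r-1)(\tau(H)-1).
\end{equation}
Alon, Frankl, and Lov\'asz~\cite{AFL} proved that equality holds when $H$ is a matching. For two disjoint edges this is Kneser's conjecture, settled by Lov\'asz~\cite{Lo}. So, for matchings, the difference $R(H;r)-v(H)$ does not depend on $k$.

For connected hypergraphs the known upper bounds are much weaker, unless there are few colors (see \cite{GR,OS} for loose paths and cycles with $r=2$). {\L}uczak, Polcyn, and Ruci\'nski~\cite{LPR} showed that $R(P_3^{(k)};r)\le250r$ when $r$ is sufficiently large in terms of $k$, and for $k=3$ Bohman and Zhu~\cite{BZ} obtained the constant $1.531$. For paths of arbitrary length, Dudek and Ruci\'nski~\cite{DR} proved that $R(P_m^{(k)};r)\le(k-1)mr$, and they observed that the Tur\'an numbers from~\cite{FJS} give $kmr/2$ for large $r$. In both of these bounds each color costs about $k$ times more than in~\eqref{low}.

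Our first result removes this factor for all numbers of colors and for a wide class of hypergraphs. Call $H$ \emph{$D$-sparse} if
$$\sum_{f\in H,\ f\ne e}|e\cap f|\le D\quad\text{for every }e\in H.$$
For a linear hypergraph this means that each edge meets at most $D$ others. Matchings are $0$-sparse, and loose paths and cycles are $2$-sparse. If we add private vertices to the edges of any graph with maximum degree $\Delta$, we get a $2\Delta$-sparse hypergraph.

\begin{theorem}\label{thm1}
For every $D$ there exists $A$ such that for all $k\ge A$, all $r\ge2$, and every $D$-sparse $k$-graph $H$,
$$R(H;r)\le v(H)+Ar|H|.$$
\end{theorem}

A $D$-sparse hypergraph has $\tau(H)\ge|H|/(D+1)$. Thus, by~\eqref{low}, Theorem~\ref{thm1} determines $R(H;r)-v(H)$ up to a factor depending only on $D$, unless all edges of $H$ share a vertex. For paths and cycles we do not need $k$ to be large.

\begin{cor}\label{cor}
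There is an absolute constant $A$ such that for all $k\ge3$, $m\ge3$, $r\ge2$, and $H\in\{P_m^{(k)},C_m^{(k)}\}$,
$$(k-1)m+(r-1)\Big\lfloor\frac{m-1}2\Big\rfloor\le R(H;r)\le(k-1)m+Arm.$$
\end{cor}

Our second result allows the edges to overlap in most of their vertices. Chv\'atal, R\"odl, Szemer\'edi, and Trotter~\cite{CRST} proved that graphs of bounded degree have linear Ramsey numbers. For $k$-graphs with maximum degree $\Delta$ one likewise has $R(H;r)\le c(\Delta,k,r)v(H)$, see \cite{CFKO,I,NORS}. The best general bound on $c(\Delta,k,r)$, due to Conlon, Fox, and Sudakov~\cite{CFS} (see also~\cite{DS}), is a tower of height $k$. We show that if any fixed fraction of each edge is private, then the constant is independent of $k$ and linear in $r$.

\begin{theorem}\label{thm2}
For all $\Delta$ and $\eps>0$ there exists $A$ such that the following holds for all $r\ge2$ and $k\ge A\log r$. If $H$ is a $k$-graph with maximum degree at most $\Delta$ and with at most $J\le(1-\eps)k$ joints in each edge, then
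$$R(H;r)\le v(H)+Ar(J+\log r)|H|.$$
In particular, $R(H;r)\le(1+2Ar/\eps)\,v(H)$.
\end{theorem}

The second bound follows from the first one, because $v(H)\ge\eps k|H|$ and $J+\log r\le 2k$. We also get $R(H;r)=(1+o(1))v(H)$ whenever $r(J+\log r)=o(k)$. At the end of Section~\ref{sec2} we show that Theorem~\ref{thm2} fails without private vertices, and that the condition $k\ge A\log r$ is best possible up to the value of $A$. We make no attempt to find the best constants. In particular, we do not address the conjecture recorded in~\cite{LPR} that \eqref{low} is an equality for $P_3^{(k)}$.

\section{Proofs of Theorems~\ref{thm1} and~\ref{thm2}}\label{sec2}

Both proofs use the theorem of Alon, Frankl, and Lov\'asz~\cite{AFL}.

\begin{lemma}\label{afl}
If $q,m,r\ge1$ and $n\ge qm+(r-1)(m-1)$, then every $r$-coloring of $K^{(q)}_n$ contains $m$ pairwise disjoint edges of the same color.
\end{lemma}

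Let $j\le k$, and suppose that each edge of a $k$-graph $H$ has fewer than $j$ joints. The \emph{$j$-core} of $H$ is the $j$-graph obtained by deleting $k-j$ private vertices from each edge. Dudek and Ruci\'nski~\cite{DR} restore the deleted vertices in $k-j$ steps, paying about $r|H|$ vertices for each step. Lemma~\ref{afl} lets us restore all of them at once, provided that the core has the following stronger Ramsey property.

Let $G$ be a $j$-graph with edges $e_1,\dots,e_m$, and let $F_1,\dots,F_m$ be $j$-graphs on a common vertex set $Q$. A \emph{transversal copy} of $G$ in $F_1,\dots,F_m$ is an injection $\phi:V(G)\to Q$ with $\phi(e_i)\in F_i$ for all $i$. We call a number $N$ \emph{$r$-good} for $G$ if one can declare some $j$-graphs on an $N$-element set $Q$ to be \emph{large} in such a way that
\begin{itemize}
\item[(L1)] every $r$-coloring of the $j$-subsets of $Q$ has a large color class;
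\item[(L2)] any $m$ large $j$-graphs, not necessarily distinct, contain a transversal copy of $G$.
\end{itemize}
Note that the $j$-graphs in (L2) may come from different colorings.

\begin{fact}\label{lift}
If $N$ is $r$-good for the $j$-core of $H$, then
$$R(H;r)\le v(H)+N+r|H|.$$
\end{fact}

\begin{proof}
This is clear for $j=k$, so let $j<k$ and $m=|H|$. Take a set $P$ of $(k-j)m+rm\le v(H)+rm$ vertices disjoint from $Q$, and color the $k$-subsets of $P\cup Q$ with $r$ colors. Each $(k-j)$-set $M\subset P$ defines a coloring of the $j$-subsets of $Q$, in which $f$ gets the color of $M\cup f$. Label $M$ by a color whose class in this coloring is large. Lemma~\ref{afl} gives disjoint sets $M_1,\dots,M_m$ with the same label $c$. By (L2), the corresponding $m$ color classes contain a transversal copy $\phi$ of the core. The edges $M_i\cup\phi(e_i)$ form a copy of $H$ in color $c$.
\end{proof}

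It remains to find small $r$-good numbers. This is done by the next two lemmas, whose proofs occupy Sections~\ref{sec3} and~\ref{sec4}.

\begin{lemma}\label{few}
For every $D\ge2$ there exist integers $j_0>D$, $A_0$, and $r_0$ such that the following holds for $r\ge r_0$ and $j_0\le j\le\log^2r$. If $G$ is a $D$-sparse $j$-graph with $m$ edges and $N=A_0rm$, then $R(G;r)\le N$. If, moreover, $j=\lfloor\log^2r\rfloor$, then $N$ is $r$-good for $G$.
\end{lemma}

\begin{lemma}\label{many}
For all $\Delta\ge1$ and $0<\eps\le1/2$ there exists an integer $A_1$ such that the following holds for $r\ge2$ and $j\ge A_1\log r$. If $G$ is a $j$-graph with $m$ edges, maximum degree at most $\Delta$, and at most $(1-\eps)j$ joints in each edge, then $N=A_1rjm$ is $r$-good for $G$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We may assume that $D\ge2$, $k\ge j_0$, and $\log^2r_0\ge j_0$. Since $R(H;r)$ is monotone in $r$, at the cost of multiplying $A$ by $r_0$ we may also assume that $r\ge r_0$. If $k\le\log^2r$, then Lemma~\ref{few} applies to $H$ itself. Otherwise we apply it to the $\lfloor\log^2r\rfloor$-core of $H$, and Fact~\ref{lift} gives $R(H;r)\le v(H)+(A_0+1)r|H|$.
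\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We may assume that $\eps\le1/2$ and $A\ge A_1$. Put $j=\min\{k,\lceil2J+A_1\log r\rceil\}$. Then $j\ge A_1\log r$ and $J\le(1-\eps)j$, so Lemma~\ref{many} applies to the $j$-core of $H$. By Fact~\ref{lift},
$$R(H;r)\le v(H)+(A_1j+1)r|H|\le v(H)+Ar(J+\log r)|H|$$
for a suitable $A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The lower bound follows from~\eqref{low}, as $\tau(H)=\lceil m/2\rceil$. Theorem~\ref{thm1} gives the upper bound for all but finitely many $k$, so it suffices to show that $R(H;r)\le n:=k^2rm+k$.

In an $r$-coloring of $K_n^{(k)}$ some color has more than $km\binom n{k-1}$ edges. As long as some $(k-1)$-set lies in at least one and at most $km$ of them, delete the edges which contain it. We are left with a non-empty $k$-graph $F$ in which any vertex of any edge can be exchanged for a vertex outside any prescribed set of size at most $km$. By such exchanges we find distinct vertices $x_0,\dots,x_m$ such that each triple $\{x_0,x_i,x_{i+1}\}$, $1\le i<m$, lies in an edge of $F$. Thus every pair of consecutive vertices of the path $x_0\dots x_m$, and of the cycle $x_0\dots x_{m-1}$, lies in an edge. Further exchanges extend these pairs, one by one, to a copy of $H$.
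\end{proof}

We now show that both assumptions of Theorem~\ref{thm2} are needed. First, let $k\ge3$ be odd. Remove $(k-1)/2$ disjoint edges from the complete graph on $k+1$ vertices and join their ends to a new vertex. Take $k$ copies of this graph and join their new vertices to one more vertex $u$. The result is a connected $k$-regular graph $\Gamma$ in which all edges at $u$ are bridges. Let $H$ be its dual: the vertices of $H$ are the edges of $\Gamma$, and the edges of $H$ are the stars of $\Gamma$. Then $H$ is a connected $k$-graph with all degrees equal to two.

Take $2^s$ disjoint sets of size $v(H)-1$, labeled by the elements of $\{0,1\}^s$. Use one color for all $k$-sets lying inside one of them. Color any other $k$-set by the first coordinate on which its labels differ, together with the parity of the number of its vertices having $1$ there. As $H$ is connected, it does not appear in the first color. Since $k$ is odd, a copy in another color would give a spanning subgraph of $\Gamma$ with all degrees even and positive. This is impossible, because such a subgraph cannot contain a bridge. Hence $R(H;2s+1)>2^s(v(H)-1)$ for every odd $k\ge3$, which is exponential in the number of colors.

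Second, let $k$ be large and let $H$ consist of three edges with no common vertex, any two of which share $\lfloor0.4k\rfloor$ vertices. Then $H$ has more than $k$ joints and any two of them lie in a common edge, so $H$ is not $k$-partite. A random partition into $k$ classes separates all vertices of a given $k$-set with probability at least $e^{-k}$. So, for $n<\exp(e^k/k)$, the edges of $K_n^{(k)}$ can be covered by $r=\lceil e^{2k}\rceil$ hypergraphs which are $k$-partite. Thus $R(H;r)$ is doubly exponential in $k$, whereas $r\,v(H)$ is only exponential.

\section{Proof of Lemma~\ref{few}}\label{sec3}

Let $F$ be a $j$-graph on a set $U$. For $S\subset U$ with $|S|\le j$, let $d_F(S)$ be the probability that a random $j$-subset of $U$ containing $S$ is an edge of $F$. The number $d_F(\emptyset)$ is the \emph{density} of $F$. The \emph{$t$-shadow} of $F$ consists of all $t$-sets contained in its edges. Given $m$, we call $S$ \emph{flexible} in $F$ if for every set $Z$ of at most $jm$ vertices outside $S$, some edge of $F$ contains $S$ and misses $Z$. We need three simple facts.

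\begin{fact}\label{shadow}
If $F$ has density $\alpha>0$ and $t\le j$, then its $t$-shadow has density at least $\alpha^{t/j}$.
\end{fact}

\begin{proof}
Write $|F|=\binom xj$ with real $x\ge j$. By Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{Lo2}, the $t$-shadow has at least $\binom xt$ members. It remains to note that the ratios $(x-i)/(|U|-i)$, $0\le i<j$, do not increase with $i$ and have product $\alpha$.
\end{proof}

\begin{fact}\label{prune}
If $F$ has density at least $\alpha$ and $D\le j$, then there is $F'\subset F$ of density at least $\alpha/2$ such that $d_F(K)\ge\alpha/(2j^D)$ for all $K$ in the $D$-shadow of $F'$.
\end{fact}

\begin{proof}
Delete all edges containing a $D$-set $K$ with $d_F(K)<\alpha/(2j^D)$. The density drops by at most $\binom jD\alpha/(2j^D)\le\alpha/2$.
\end{proof}

\begin{fact}\label{complete}
Let $S_i$ be flexible in a $j$-graph $F_i$ for $i=1,\dots,m$. Then there are edges $f_i\in F_i$, $f_i\supset S_i$, such that the sets $f_i\setminus S_i$ are pairwise disjoint and miss $S_1\cup\dots\cup S_m$.
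\end{fact}

\begin{proof}
Choose $f_1,\dots,f_m$ in turn, where $f_i$ misses all vertices of $f_1,\dots,f_{i-1}$ and $S_{i+1},\dots,S_m$ which are not in $S_i$.
\end{proof}

We also use a Tur\'an-type theorem of Conlon, Fox, and Sudakov~\cite{CFS}. They state it for a host with $t$ vertex classes of equal size, and the form below follows by choosing the classes at random.

\begin{lemma}\label{cfs}
For all $t\ge3$ and $\Delta$ there exists $b\ge1$ such that every $t$-graph of density at least $\alpha$ on at least $(2/\alpha)^bn$ vertices contains every $t$-partite $t$-graph with at most $n$ vertices and maximum degree at most $\Delta$.
\end{lemma}

Put $\eta=(4D+5)^{-D}$ and $t=D^2$, and let $b$ be given by Lemma~\ref{cfs} for $t$ and $\Delta=D+1$. We take $j_0$, $A_0$, and $r_0$ sufficiently large in terms of $D$. Let $r$, $j$, $G$, and $N$ be as in Lemma~\ref{few}, and let $|Q|=N$. Every edge $e_i$ of $G$ has at most $D$ joints, so we can fix a $D$-set $K_i\subset e_i$ which contains all of them. Each vertex belongs to at most $D+1$ of the sets $K_i$.

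Let $F$ be a $j$-graph on $Q$ and let $Y\subset Q$, $|Y|\le D+1$. A sequence $(x_1,\dots,x_D)\in Q^D$ \emph{fits} $Y$ if its entries are distinct, lie outside $Y$, and $Y\cup\{x_1,\dots,x_D\}$ is flexible in $F$. We say that $Y$ is an \emph{anchor} of $F$ if at least $(1-\eta)N^D$ sequences fit $Y$. We declare $F$ to be \emph{large} if every set of at most $(D+1)(m-1)$ vertices is disjoint from some anchor of $F$. In particular, $F$ is large if the empty set is an anchor.

\begin{prop}\label{cross}
Any large $j$-graphs $F_1,\dots,F_m$ contain a transversal copy of $G$.
\end{prop}

\begin{proof}
Choose greedily pairwise disjoint sets $Y_1,\dots,Y_m$, where $Y_i$ is an anchor of $F_i$. We define an injection $\phi:\bigcup K_i\to Q\setminus\bigcup Y_i$ vertex by vertex. At any moment, let $p_i$ be the probability that the image of $K_i$ does not fit $Y_i$ in $F_i$, when the vertices of $K_i$ not yet embedded are mapped to $Q$ uniformly and independently. Initially $p_i\le\eta$.

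Consider the next vertex, and a set $K_i$ which contains it. By Markov's inequality, at most $N/(4D+4)$ choices of its image increase $p_i$ by a factor larger than $4D+4$. Over all $i$ this excludes at most $N/4$ choices. At most $(2D+1)m\le N/2$ further vertices are already used or lie in the anchors, so some choice remains.

In the end $p_i\le\eta(4D+4)^D<1$, that is, $p_i=0$. Hence each set $Y_i\cup\phi(K_i)$ is flexible in $F_i$, and Fact~\ref{complete} extends $\phi$ to a transversal copy of $G$.
\end{proof}

In the next proof we discard small sets of large degree, much as the centers of large stars are discarded in~\cite{LPR}.

\begin{prop}\label{dich}
Every $r$-coloring of the $j$-subsets of $Q$ has a color class $F$ such that either $F$ is large, or there are a set $U\subset Q$ with
\begin{equation}\label{U}
|U|-D\ge\Big(1-\frac\eta{2D}\Big)N
\end{equation}
and a $j$-graph $F'$ on $U$, of density at least $1/(2r)$, whose $D$-shadow consists of sets flexible in $F$.
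\end{prop}

\begin{proof}
Let $\theta=j^{-D-2}$, and write $F[U]$ for the subgraph induced by $F$ on $U$. Start with $U=Q$. As long as there are a color class $F$ and a $(D+1)$-set $Y\subset U$ with $d_{F[U]}(Y)\ge\theta$, we charge $Y$ to $F$ and remove it from $U$. We stop when there is no such pair, or when some class has been charged $(D+1)m$ times. At most $(D+1)^2rm$ vertices are removed, so for large $A_0$ inequality~\eqref{U} holds throughout. Thus $U$ always contains at least $(1-\eta/2)N^D$ sequences of $D$ distinct vertices.

\begin{claim}\label{anchor}
Every set $Y$ charged to $F$ is an anchor of $F$.
\end{claim}

\begin{proof}
Consider $U$ just after the removal of $Y$, and let $E$ consist of all $f\subset U$ with $Y\cup f\in F$. This is a $(j-D-1)$-graph on $U$ of density at least $\theta$. By Facts~\ref{shadow} and~\ref{prune}, the proportion of $D$-sets $K\subset U$ with $d_E(K)\ge\theta/(2j^D)$ is at least
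$$(\theta/2)^{D/(j-D-1)}\ge1-\eta/2,$$
because $j\ge j_0$. Fix such a set $K$, and a set $Z$ of at most $jm$ vertices outside $Y\cup K$. A random $(j-D-1)$-subset of $U$ containing $K$ meets $Z$ with probability at most
$$jm\cdot\frac{2j}N\le\frac{j^2}r<\frac\theta{2j^D},$$
because $j\le\log^2r$ and $r\ge r_0$. Hence $Y\cup K$ is flexible in $F$, and at least $(1-\eta/2)^2N^D$ sequences fit $Y$.
\end{proof}

By Claim~\ref{anchor}, a class which has been charged $(D+1)m$ times has $(D+1)m$ disjoint anchors, so it is large. Suppose that there is no such class. Take the final set $U$ and a class $F$ such that $F[U]$ has density at least $1/r$. Fact~\ref{prune} gives $F'\subset F[U]$ of density at least $1/(2r)$ such that $d_{F[U]}(K)\ge1/(2rj^D)$ for all $K$ in the $D$-shadow of $F'$.

Fix such a set $K$. Since the process has stopped, $d_{F[U]}(K\cup\{z\})<\theta$ for all $z\in U\setminus K$. So the probability that a random $j$-subset of $U$ containing $K$ is an edge of $F$ and meets a given set of at most $jm$ vertices outside $K$ is at most
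$$jm\cdot\frac{2j}N\cdot\theta=\frac2{A_0rj^D}<\frac1{2rj^D}.$$
Therefore $K$ is flexible in $F$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{few}]
Property (L2) is Proposition~\ref{cross}. Given a coloring, let $F$ be the class from Proposition~\ref{dich}. If $F$ is large, then it contains $G$, so we only need to consider the second alternative.

If $j=\lfloor\log^2r\rfloor$, then by Fact~\ref{shadow} the $D$-shadow of $F'$ has density at least $(2r)^{-D/j}\ge1-\eta/2$. By~\eqref{U}, the empty set is an anchor of $F$. Thus $F$ is large after all, and (L1) holds.

For smaller $j$ we use a reduction of Kostochka and R\"odl~\cite{KR}, as in~\cite{CFS}. Every vertex shares a set $K_i$ with at most $(D+1)(D-1)=t-1$ other vertices. So we can split $\bigcup K_i$ into $t$ classes, each of which meets every $K_i$ at most once. By adding $t-D$ new vertices to each $K_i$, we get a $t$-partite $t$-graph $G^*$ with at most $tm$ vertices and maximum degree at most $D+1$. The $t$-shadow of $F'$ has density at least $\alpha=(2r)^{-t/j}$, and for $j_0\ge tb$ and $A_0\ge2^{b+2}t$,
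$$(2/\alpha)^b\,tm\le2^{b+1}rtm\le N/2\le|U|.$$
By Lemma~\ref{cfs}, this shadow contains $G^*$. The images of the sets $K_i$ lie in the $D$-shadow of $F'$, so they are flexible in $F$. By Fact~\ref{complete}, $F$ contains $G$.
\end{proof}

\section{Proof of Lemma~\ref{many}}\label{sec4}

We shall build the images of all edges of $G$ simultaneously, in portions of a constant size $L$. Each partial image has a value between $0$ and $1$, which measures how robustly it can be completed. If some portion doubles this value, the edge takes it as private vertices. If there is no such portion, then a constant fraction of all portions nearly preserve the value, and we use them to embed a batch of joints. Since the losses are small, doublings are rare, and so the edges never run out of private vertices.

To split the joints into batches we use the multicolor form of the Beck--Fiala theorem~\cite{BF}, due to Doerr and Srivastav~\cite{DoS}.

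\begin{fact}\label{bf}
Let $J_1,\dots,J_m$ be subsets of a finite set $X$, with each element in at most $\Delta$ of them. For every $T\ge1$ there is a partition $X=X_1\cup\dots\cup X_T$ such that $|J_i\cap X_t|\le|J_i|/T+2\Delta$ for all $i$ and $t$.
\end{fact}

\begin{proof}
Start with $y_{z,t}=1/T$ for $z\in X$ and $1\le t\le T$, and call a variable floating if it is neither $0$ nor $1$. Suppose that $s>0$ variables are floating. At most $s/2$ of the sums $\sum_ty_{z,t}=1$ contain a floating variable, and fewer than $s/2$ of the sums $\sum_{z\in J_i}y_{z,t}$ contain more than $2\Delta$ floating variables. So we can move the floating variables along a line, keeping all these sums fixed, until one more variable reaches $0$ or $1$. In the end the variables describe a partition, and each sum $\sum_{z\in J_i}y_{z,t}$ has changed by at most $2\Delta$.
\end{proof}

We also need the asymmetric Lov\'asz Local Lemma (see, e.g.,~\cite{MR}).

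\begin{lemma}\label{lll}
Consider finitely many events, each determined by some members of a family of independent random variables. Suppose that for each event, its probability and the probabilities of all other events sharing a variable with it add up to at most $1/4$. Then with positive probability none of the events occurs.
\end{lemma}

A single batch of joints is embedded by the following proposition. It is crucial that the density $\gamma$ does not depend on the uniformity $L$.

\begin{prop}\label{batch}
For all $\Delta\ge1$ and $0<\gamma<1/2$ there exists $L_0$ such that for every $L\ge L_0$ there exists $C$ with the following property. Let $G$ be an $L$-graph with $m$ edges, maximum degree at most $\Delta$, and at most $(1-\gamma)L$ joints in each edge. Then any $L$-graphs $F_1,\dots,F_m$ of density at least $\gamma$ on a common set $U$ of $n\ge Cm$ vertices contain a transversal copy of $G$.
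\end{prop}

\begin{proof}
Put $\eta=\gamma/(20\Delta)$, $B=4\Delta/\eta$, and $g=1/\sqrt L$. We assume that $L$ is large in terms of $\Delta$ and $\gamma$, and that $C$ is large in terms of $L$.

First we clean each $F_i$. Let $\beta=\gamma2^{-L-1}$. As long as some set $S$ has $0<d_{F_i}(S)<\beta$, delete all edges containing $S$. No set is treated twice, so the density drops by at most $\sum_s\binom Ls\beta=\gamma/2$. From now on $F_i$ denotes the cleaned $L$-graph. Since $L^2m/(n-L)<\beta$, every set contained in an edge of $F_i$ is flexible in $F_i$. By Fact~\ref{complete}, it suffices to map the joints of $G$ injectively to $U$ so that, for each $i$, the joints of $e_i$ go into some edge of $F_i$.

For $S\subset U$ with $|S|\le L$ define
$$W_i(S)=\max\big\{d_{F_i}(S')\,e^{-g|S'\setminus S|}:\ S\subset S'\subset U,\ |S'|\le L\big\}.$$
A maximization of this kind is familiar from the search for spread links, as in~\cite{ALWZ}. We have $W_i(\emptyset)\ge\gamma/2$, and $W_i(S)>0$ only if $S$ lies in an edge of $F_i$. Moreover, directly from the definition,
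\begin{equation}\label{lip}
W_i(S\cup\{x\})\le e^gW_i(S)\quad\text{for all $|S|<L$ and $x\in U$}.
\end{equation}
Call $S$ \emph{$i$-safe} if $|S|\le(1-\gamma)L$ and $\log W_i(S)>-\gamma\sqrt L$.

\begin{claim}\label{step}
Let $S$ be $i$-safe, let $x\in U$ be uniformly random, and let $\rho=W_i(S\cup\{x\})/W_i(S)$. Then $\rho\le1+2g$, $\mathbb E\rho\ge1$, and $\mathbb P(\rho<1-ag)\le2/a$ for every $a>0$.
\end{claim}

\begin{proof}
The first bound follows from~\eqref{lip}. Let $S'$ attain the maximum defining $W_i(S)$. Since $S$ is $i$-safe, $|S'\setminus S|<\gamma L$, and so $|S'|<L$. For $x\in S'$ we have $\rho\ge1$. For $x\notin S'$ we have $\rho\ge d_{F_i}(S'\cup\{x\})/d_{F_i}(S')$, and the average of this quotient over $x\notin S'$ equals one. Thus $\mathbb E\rho\ge1$. The last bound is Markov's inequality for the non-negative variable $1+2g-\rho$, whose mean is at most $2g$.
\end{proof}

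Order the joints of $G$, and give each joint $z$ an independent, uniformly random candidate $x_z\in U$. Each edge $e_i$ now runs its own process. It starts with $S_i=\emptyset$ and goes through its joints $z$ in order. If $S_i$ is not $i$-safe, it does nothing. If $S_i$ is $i$-safe and
$$W_i(S_i\cup\{x_z\})<(1-Bg)W_i(S_i),$$
it \emph{rejects} $z$ and leaves $S_i$ unchanged. Otherwise it adds $x_z$ to $S_i$. The edge ignores the decisions of all other edges, so its process depends only on the candidates of its own joints.

Let $\rho_{i,z}$ be the factor by which $W_i(S_i)$ changes when $e_i$ treats $z$. Let $\mathcal E_i$ be the event that
\begin{itemize}
\item[(a)] some initial partial sum of $\sum_z(\rho_{i,z}-1)$ is less than $-\eta\sqrt L$, or
\item[(b)] more than $\eta L$ joints of $e_i$ are rejected by at least one edge.
\end{itemize}

\begin{claim}\label{local}
With positive probability, the candidates are distinct and none of the events $\mathcal E_i$ occurs.
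\end{claim}

\begin{proof}
We have $|\rho_{i,z}-1|\le Bg$. A rejection replaces a factor smaller than one by one. So, by Claim~\ref{step}, the expectation of $\rho_{i,z}$ conditioned on the earlier candidates is at least one. By the same claim, the conditional probability that $z$ is rejected by some edge is at most $2\Delta/B=\eta/2$. Azuma's inequality, applied to (a) and to (b), gives
$$\mathbb P(\mathcal E_i)\le p:=L\exp\Big(-\frac{\eta^2L}{2B^2}\Big)+\exp\Big(-\frac{\eta^2L}8\Big).$$

The event $\mathcal E_i$ is determined by the candidates of the joints in edges meeting $e_i$, that is, by at most $\Delta L^2$ variables. Each variable is involved in at most $\Delta^2L$ events $\mathcal E_i$, and in fewer than $Lm$ events of the form $x_z=x_{z'}$, which have probability $1/n$. For large $L$ and $C$ we have $\Delta L^2(\Delta^2Lp+L/C)\le1/4$, so Lemma~\ref{lll} applies.
\end{proof}

Fix candidates as in Claim~\ref{local}. Since $\log\rho\ge(\rho-1)-(\rho-1)^2$ for $|\rho-1|\le1/2$, at every moment of the process of $e_i$ we have
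$$\log W_i(S_i)\ge\log(\gamma/2)-\eta\sqrt L-B^2\ge-2\eta\sqrt L.$$
In particular $S_i$ is always $i$-safe, so $e_i$ adds the candidate of every joint which it does not reject.

Put $\phi(z)=x_z$ for each joint $z$ which is rejected by no edge, and remove the candidates of all other joints from the sets $S_i$. Each $S_i$ loses at most $\eta L$ vertices. So, by~\eqref{lip}, we still have $\log W_i(S_i)\ge-3\eta\sqrt L$.

We embed the rejected joints one at a time. For such a joint $z$ we look for an unused vertex $x$ such that
$$W_i(S_i\cup\{x\})\ge(1-8\Delta g)W_i(S_i)\quad\text{whenever }z\in e_i.$$
We then put $\phi(z)=x$ and add $x$ to these sets $S_i$. As long as each $S_i$ is $i$-safe, Claim~\ref{step} shows that at most $n/4$ vertices violate one of these inequalities. At most $Lm\le n/2$ vertices are used, so $x$ exists. Each edge takes part in at most $\eta L$ such steps, and each step lowers $\log W_i(S_i)$ by at most $16\Delta g$. Hence, at all times,
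$$\log W_i(S_i)\ge-(3+16\Delta)\eta\sqrt L>-\gamma\sqrt L,$$
and $S_i$ does remain $i$-safe. In the end $S_i$ is the image of the joints of $e_i$ and $W_i(S_i)>0$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{many}]
Let $\gamma=\eps/40$. Fix an integer $L\ge16\Delta/\eps$ and a constant $C$ for which Proposition~\ref{batch} holds, and put $\delta=\gamma/L$. We take $A_1$ sufficiently large in terms of these constants. Let $|Q|=N=A_1rjm$.

For a $j$-graph $F$ on $Q$ we define the \emph{value} $w_F(S)\in[0,1]$ of a set $S\subset Q$ by downward induction on $|S|$. If $|S|=j$, then $w_F(S)=1$ for $S\in F$ and $w_F(S)=0$ otherwise. If $|S|<j$, then
\begin{equation}\label{value}
w_F(S)=\frac1N\min_Z\sum_{x\in Q\setminus Z}w_F(S\cup\{x\}),
\end{equation}
where $Z$ ranges over all sets with $S\subset Z\subset Q$ and $|Z|\le jm$. We declare $F$ to be \emph{large} if $w_F(\emptyset)\ge(1-\delta)^j/r$.

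To verify (L1), consider an $r$-coloring and a set $S$ with $|S|<j$. The sets $Z$ which attain the minimum in~\eqref{value} for the $r$ color classes cover at most $rjm\le\delta N$ vertices. By downward induction, the values of $S$ in the $r$ classes add up to at least $(1-\delta)^{j-|S|}$. Taking $S=\emptyset$, we see that some class is large.

To verify (L2), let $F_1,\dots,F_m$ be large, and write $w_i=w_{F_i}$. Let $J_i$ be the set of joints of $e_i$, and put $T=\lfloor(1-\eps/2)j/L\rfloor$. Since $1-\eps<(1-\eps/2)^2$ and $j$ is large, Fact~\ref{bf} gives a partition of the joints into sets $X_1,\dots,X_T$ with
$$|J_i\cap X_t|\le(1-\eps)j/T+2\Delta\le(1-\eps/2)L+\eps L/8\le(1-\gamma)L.$$
Let $G_t$ be the $L$-graph whose $i$th edge consists of $J_i\cap X_t$ and the appropriate number of new private vertices.

We grow sets $S_1,\dots,S_m\subset Q$, which are initially empty, and denote by $U=Q\setminus\bigcup S_i$ the current set of unused vertices. Assuming that $|S_i|\le j-L$ for all $i$, we perform one of the following two operations, and we continue until $T$ rounds have been completed.

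\smallskip
\emph{Doubling.} If there are an index $i$ and an $L$-set $Y\subset U$ with $w_i(S_i\cup Y)\ge2w_i(S_i)$, then we add $Y$ to $S_i$.

\smallskip
\emph{Round.} Suppose that no doubling is possible and that $t-1$ rounds have been completed. Let
$$E_i=\big\{Y\subset U:\ |Y|=L,\ w_i(S_i\cup Y)\ge(1-2\gamma)w_i(S_i)\big\}.$$
Apply~\eqref{value} $L$ times, each time taking for $Z$ the set $Q\setminus U$ together with the vertices added in the previous applications. This shows that the average of $w_i(S_i\cup Y)$ over all $L$-sets $Y\subset U$ is at least $w_i(S_i)$. Hence the density $\alpha$ of $E_i$ satisfies $1\le2\alpha+(1-\alpha)(1-2\gamma)$, and so $\alpha\ge\gamma$. Since $|U|\ge N-jm\ge Cm$, Proposition~\ref{batch} gives a transversal copy of $G_t$ in $E_1,\dots,E_m$. For every $i$, we add its $i$th edge to $S_i$.

\begin{claim}\label{room}
After each operation, $w_i(S_i)>0$ and $|S_i|\le j-L$ for all $i$.
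\end{claim}

\begin{proof}
If $S_i$ has taken part in $h$ doublings so far, then
$$1\ge w_i(S_i)\ge\frac{(1-\delta)^j}r\,(1-2\gamma)^T\,2^h>0.$$
Thus $h\log2\le2\delta j+4\gamma T+\log r$, which gives $Lh\le9\gamma j+2L\log r$. Consequently,
$$|S_i|\le LT+Lh\le(1-\eps/4)j+2L\log r\le j-L,$$
because $j\ge A_1\log r$.
\end{proof}

By Claim~\ref{room}, the next operation is always well defined. Each operation enlarges some $S_i$, so eventually all $T$ rounds are completed. At this point every joint $z$ has its own image in $Q$, which belongs to $S_i$ exactly when $z\in e_i$. Every other vertex of $Q$ belongs to at most one of the sets $S_i$.

Finally, as long as $|S_i|<j$ for some $i$, formula~\eqref{value} with $Z=Q\setminus U$ provides an unused vertex $x$ with $w_i(S_i\cup\{x\})>0$, and we add it to $S_i$. In the end $|S_i|=j$ and $w_i(S_i)>0$, that is, $S_i\in F_i$ for all $i$. The sets $S_1,\dots,S_m$ form a transversal copy of $G$.
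\end{proof}

\begin{thebibliography}{99}

\bibitem{AFL} N.~Alon, P.~Frankl, L.~Lov\'asz, {\sl The chromatic number of Kneser hypergraphs}, \emph{Trans. Amer. Math. Soc.}, 298 (1986), 359--370.

\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu, J.~Zhang, {\sl Improved bounds for the sunflower lemma}, \emph{Ann. of Math.}, 194 (2021), 795--815.

\bibitem{BF} J.~Beck, T.~Fiala, {\sl ``Integer-making'' theorems}, \emph{Discrete Appl. Math.}, 3 (1981), 1--8.

\bibitem{BZ} T.~Bohman, E.~Zhu, {\sl On multicolor Ramsey numbers of triple system paths of length 3}, {\tt arXiv:1907.05236}.

\bibitem{CRST} V.~Chv\'atal, V.~R\"odl, E.~Szemer\'edi, W.T.~Trotter, {\sl The Ramsey number of a graph with bounded maximum degree}, \emph{J. Combin. Theory Ser. B}, 34 (1983), 239--243.

\bibitem{CFS} D.~Conlon, J.~Fox, B.~Sudakov, {\sl Ramsey numbers of sparse hypergraphs}, \emph{Random Structures Algorithms}, 35 (2009), 1--14.

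\bibitem{CFKO} O.~Cooley, N.~Fountoulakis, D.~K\"uhn, D.~Osthus, {\sl Embeddings and Ramsey numbers of sparse $k$-uniform hypergraphs}, \emph{Combinatorica}, 29 (2009), 263--297.

\bibitem{DoS} B.~Doerr, A.~Srivastav, {\sl Multicolour discrepancies}, \emph{Combin. Probab. Comput.}, 12 (2003), 365--399.

\bibitem{DS} N.~Dragani\'c, B.~Sudakov, {\sl Ramsey numbers of sparse graphs: the power of many cliques}, {\tt arXiv:2612.02430}.

\bibitem{DR} A.~Dudek, A.~Ruci\'nski, {\sl Monochromatic loose paths in multicolored $k$-uniform cliques}, \emph{Discrete Math. Theor. Comput. Sci.}, 21(4) (2019), \#7.

\bibitem{FJS} Z.~F\"uredi, T.~Jiang, R.~Seiver, {\sl Exact solution of the hypergraph Tur\'an problem for $k$-uniform linear paths}, \emph{Combinatorica}, 34 (2014), 299--322.

\bibitem{GR} A.~Gy\'arf\'as, G.~Raeisi, {\sl The Ramsey number of loose triangles and quadrangles in hypergraphs}, \emph{Electron. J. Combin.}, 19(2) (2012), \#P30.

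\bibitem{I} Y.~Ishigami, {\sl Linear Ramsey numbers for bounded-degree hypergraphs}, {\tt arXiv:math/0612601}.

\bibitem{KR} A.V.~Kostochka, V.~R\"odl, {\sl On Ramsey numbers of uniform hypergraphs with given maximum degree}, \emph{J. Combin. Theory Ser. A}, 113 (2006), 1555--1564.

\bibitem{Lo} L.~Lov\'asz, {\sl Kneser's conjecture, chromatic number, and homotopy}, \emph{J. Combin. Theory Ser. A}, 25 (1978), 319--324.

\bibitem{Lo2} L.~Lov\'asz, {\sl Combinatorial Problems and Exercises}, North-Holland, 1979.

\bibitem{LPR} T.~{\L}uczak, J.~Polcyn, A.~Ruci\'nski, {\sl On multicolor Ramsey numbers for loose $k$-paths of length three}, {\tt arXiv:1703.09687}.

\bibitem{MR} M.~Molloy, B.~Reed, {\sl Graph Colouring and the Probabilistic Method}, Springer, 2002.

\bibitem{NORS} B.~Nagle, S.~Olsen, V.~R\"odl, M.~Schacht, {\sl On the Ramsey number of sparse 3-graphs}, \emph{Graphs Combin.}, 24 (2008), 205--228.

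\bibitem{OS} G.R.~Omidi, M.~Shahsiah, {\sl Ramsey numbers of uniform loose paths and cycles}, {\tt arXiv:1602.05386}.

\end{thebibliography}

\end{document}
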